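\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\KKK}{\mathbb{K}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\Hh}{\mathcal{H}}

\title[Function spaces that do not map onto their squares]{Function spaces that do not map continuously onto their squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arhangel'skii asked whether the space $C_p(X)$ of real-valued continuous functions with the pointwise topology can always be mapped continuously onto its square. We give two one-dimensional counterexamples in $\mathsf{ZFC}$. The first is a separable, first countable continuum, and it works for the weak topology as well. The second is a countable union of arcs, so its function space has a countable network. We also show that the answer is positive for all metrizable spaces. The least $m$ such that $C_p(X)^m$ maps continuously onto $C_p(X)^{m+1}$ can be any positive integer or infinity, even for compact $X$. It is at most $2\dim X+1$, and this bound is sharp.
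\end{abstract}

\maketitle

\section{Introduction.}

How much a function space can differ from its own square is one of the oldest questions in the theory of the spaces $C_p(X)$. Gul'ko \cite{G} and Marciszewski \cite{M1} found infinite compact spaces $K$ with $C_p(K)$ not homeomorphic to $C_p(K)\times C_p(K)$. Krupski and Marciszewski \cite{KM}, building on work of Pol \cite{Po}, found a metrizable space with the same property.\smallskip

Recently Kucharski \cite{Ku} produced such an example among separable compact lines, for both the pointwise and the weak topology. Following the Banach space results of Korpalski, Koszmider and Marciszewski \cite{KKM}, he also showed that under Baumgartner's Axiom no separable compact line of weight $\omega_1$ is an example. All these results concern homeomorphisms. Arhangel'skii \cite[Problem 5]{A1} asked whether a much weaker relation between $C_p(X)$ and its square always holds:
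\begin{center}
{\it Is $C_p(X)\times C_p(X)$ a continuous image of $C_p(X)$ for every space $X$?}
\end{center}
A positive answer would mean that every property preserved by continuous maps passes from $C_p(X)$ to its square. The answer is positive for zero-dimensional compacta and for metrizable compacta, by results of Marciszewski (see \cite[Propositions 5.3 and 5.4]{KM}, and also Okunev \cite{O}). The question is recorded as open in \cite[Question 5.2]{KM}, and we know of no solution in the literature. The purpose of this paper is to answer it, with no additional set-theoretic assumptions.\smallskip

First, we construct a one-dimensional, separable, first countable continuum $K$ such that neither $C_p(K)$ nor $C_w(K)$ maps continuously onto its square (see Theorem \ref{thm:main}). Dimension zero is impossible, and so is a separable compact line in the case of $C_p(K)$. We also determine what can happen for higher powers. Let $\varrho(X)$ be the least $m\geq1$ such that $C_p(X)^m$ maps continuously onto $C_p(X)^{m+1}$. We show that $\varrho$ takes each of the values $1,2,\dots,\infty$ on continua, and that its largest value on $n$-dimensional spaces is exactly $2n+1$, the number from the Menger--N\"obeling theorem.\smallskip

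Second, we construct a counterexample $X$ which is a union of countably many arcs (see Theorem \ref{thm:arcs}). Here $C_p(X)^\omega$ has a countable network, so it is hereditarily Lindel\"of and hereditarily separable. Thus a surjection can fail to exist even when none of these properties distinguishes the space from its square. Finally, we prove that the answer is positive for every metrizable space (see Theorem \ref{thm:metric}). The surjection in that theorem cannot in general be linear, by \cite[Proposition 5.5]{KM}.\smallskip

Our examples rely on Sierpi\'nski's method of eliminating maps by transfinite induction, in the form used for function spaces in \cite{M1,Ku}. Marciszewski \cite{M0} applied this method to surjections when he constructed a pre-Hilbert space with no continuous map onto its square. The continuum is a resolution in the sense of Fedorchuk \cite{F}. The new point is the choice of an obstruction which does not need an inverse map. We arrange that every continuous map between the function spaces acts locally on some fibre, in the sense that it never separates two points of this fibre which its argument identifies. If the fibre is a circle, then every real function identifies two of its points, whereas a pair of real functions need not.

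\section{Notation.}

By a space we mean a nonempty Tychonoff space, and $I=[0,1]$. We write $C_p(X)$ for the set $C(X)$ of continuous real functions on $X$ with the pointwise topology. For compact $K$, the Banach space $C(K)$ with its weak topology is denoted by $C_w(K)$, and its dual, the space of Radon measures, by $M(K)$. Elements of $C(X)^m$ are treated as maps $X\to\RRR^m$. The symbol $\sim$ stands for linear homeomorphism.\smallskip

A continuum is a compact connected space, not necessarily metrizable. A Peano continuum is a continuous image of $I$ with more than one point. We put $\dim X=\dim\beta X$, which for normal $X$ is the usual covering dimension. We refer to \cite{E} for dimension theory.\smallskip

For a closed set $Y\subset X$ let $C_{p,Y}(X)=\{f\in C_p(X): f|Y=0\}$. If $Y\neq\emptyset$, and either $X$ is metrizable or $Y$ is a convergent sequence with its limit, then there is a continuous linear extender $C_p(Y)\to C_p(X)$. Consequently (see \cite[Section 6.6]{vM}),
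\begin{equation}\label{eq:split}
C_p(X)\sim C_p(Y)\times C_{p,Y}(X).
\end{equation}

\begin{defin}
For a space $X$, let $\varrho(X)$ be the least integer $m\geq1$ such that $C_p(X)^m$ maps continuously onto $C_p(X)^{m+1}$. If there is no such $m$, let $\varrho(X)=\infty$.
\end{defin}

Taking products with identity maps and composing, we see that for $m\geq\varrho(X)$ the space $C_p(X)^m$ maps continuously onto every finite power of $C_p(X)$. Arhangel'skii's question is whether $\varrho(X)=1$ for all $X$.

\section{Continuous maps between powers of $C_p(K)$ for continua $K$.}

The main result of the paper reads as follows.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item There is a one-dimensional, separable, first countable continuum $K$ such that no continuous map takes $C_w(K)$ onto $C_p(K)\times C_p(K)$. In particular, neither $C_p(K)$ nor $C_w(K)$ maps continuously onto its square.
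\item For every $k\in\{1,2,\dots,\infty\}$ there is a separable, first countable continuum $K$ with $\varrho(K)=k$.
\item Every space $X$ satisfies $\varrho(X)\leq2\dim X+1$. For every integer $n\geq1$, equality holds for some $n$-dimensional, separable, first countable continuum.
\end{enumerate}
\end{thm}

The second sentence of (1) follows from the first, because the identity map $C_w(K)\to C_p(K)$ is continuous. We divide the proof into a series of lemmas. The first is the factorization lemma of Marciszewski \cite[Lemma 4.1]{M1}, also quoted in \cite[Section 4]{Ku}.

\begin{lem}\label{lem:factor}
Let $E$ be a linear subspace of $\RRR^\Gamma$ and let $\phi\colon E\to\RRR^\omega$ be continuous. Then $\phi=\psi\circ\pi_S$ for some countable $S\subset\Gamma$ and some continuous $\psi\colon\pi_S(E)\to\RRR^\omega$, where $\pi_S$ is the projection.\qed
\end{lem}

We state the next two lemmas in a general form, since they will be used again in Section \ref{sec:arcs}. Let $W$ be a separable space. Let $\Lambda$ be a set of at most $2^\omega$ linear functionals on $C(W)$ which contains all point evaluations. For a linear subspace $E\subset C(W)$, we write $E_\Lambda$ for $E$ with the weak topology generated by $\Lambda$, and $E_p$ for $E$ with the pointwise topology.

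\begin{lem}\label{lem:count}
There are partial functions $\varphi_\alpha$ from $C(W)^{m_\alpha}$ to $C(W)^{n_\alpha}$, for $\alpha<2^\omega$, with the following property. For every linear subspace $E\subset C(W)$ and all $m,n\geq1$, every continuous map $\Phi\colon E_\Lambda^m\to C_p(W)^n$ is a restriction of some $\varphi_\alpha$.
\end{lem}

\begin{proof}
Fix a countable dense set $D\subset W$ and regard $C(W)^m$ as a linear subspace of $\RRR^{\Lambda\times m}$. Consider all tuples $(m,n,S,G,\psi)$, where $S\subset\Lambda\times m$ is countable, $G\subset\RRR^S$ is a $G_\delta$ set, and $\psi\colon G\to(\RRR^n)^D$ is continuous. There are $2^\omega$ of them. Each tuple defines a partial function, which sends $f$ to the continuous extension of $\psi(\pi_S(f))$ over $W$ whenever $\pi_S(f)\in G$ and this extension exists.

Given $\Phi$, Lemma \ref{lem:factor} shows that the map $f\mapsto\Phi(f)|D$ equals $\psi\circ\pi_S$ for a countable $S$ and a continuous $\psi$ defined on $\pi_S(E^m)$. Since $(\RRR^n)^D$ is completely metrizable, $\psi$ extends continuously over a $G_\delta$ subset of $\RRR^S$. The resulting tuple defines an extension of $\Phi$.
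\end{proof}

\begin{lem}\label{lem:kill}
Suppose that a countable set $\supp f\subset I$ is assigned to each $f\in C(W)$, and that a family $\Hh_t$ of linear subspaces of $C(W)$, with $C(W)\in\Hh_t$, is assigned to each $t\in I$. Assume that
\begin{equation}\label{eq:supp}
\text{if $t\notin\supp f$ and $H\in\Hh_t$, then $f\in H$.}
\end{equation}
Then one can choose $H_t\in\Hh_t$ for $t\in I$, with $H_t=C(W)$ for rational $t$, so that $E=\bigcap_{t\in I}H_t$ has the following property. For all $m,n\geq1$ and every continuous $\Phi\colon E_\Lambda^m\to E_p^n$ there is $t\in I$ such that $H_t=C(W)$ and
\begin{equation}\label{eq:local}
\Phi\big((E\cap H)^m\big)\subset H^n\quad\text{for every }H\in\Hh_t.
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi_\alpha$ be as in Lemma \ref{lem:count}. Put $H_t=C(W)$ for rational $t$. We continue by induction on $\alpha<2^\omega$, choosing countably many new spaces $H_t$ at each step. Let $T_\alpha$ be the set of those $t$ for which $H_t$ was chosen before step $\alpha$, and let $E_\alpha=\bigcap_{t\in T_\alpha}H_t$. Note that $|T_\alpha|<2^\omega$.\smallskip

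{\it Case 1.} There are $t\in I\setminus T_\alpha$, $H\in\Hh_t$, and $f\in(E_\alpha\cap H)^{m_\alpha}$ in the domain of $\varphi_\alpha$, such that $\varphi_\alpha(f)\notin H^{n_\alpha}$. Fix such $t,H,f$ and put $H_t=H$. Put $H_u=C(W)$ for every $u\notin T_\alpha\cup\{t\}$ which lies in the support of some coordinate of $f$.\smallskip

{\it Case 2.} Otherwise, pick $t_\alpha\in I\setminus T_\alpha$ and put $H_{t_\alpha}=C(W)$.\smallskip

At the end put $H_t=C(W)$ for all remaining $t$. Let $\Phi\colon E_\Lambda^m\to E_p^n$ be continuous, and choose $\alpha$ such that $\varphi_\alpha$ extends $\Phi$.

Suppose that Case 1 occurred at step $\alpha$, with witnesses $t,H,f$. The coordinates of $f$ belong to every $H_u$ chosen at or before step $\alpha$. By \eqref{eq:supp}, they also belong to every $H_u$ chosen later. Hence $f\in E^m$, and $\varphi_\alpha(f)=\Phi(f)\in E^n\subset H^n$, a contradiction. So Case 2 occurred. Since $E\subset E_\alpha$, the point $t=t_\alpha$ satisfies \eqref{eq:local}.
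\end{proof}

We now describe the compact spaces to which this lemma will be applied. Fix a Peano continuum $F$ and a continuous map $\gamma\colon[0,\infty)\to F$ with $\gamma([j,\infty))=F$ for every $j$. For $t\in I$ define $\gamma_t\colon I\setminus\{t\}\to F$ by $\gamma_t(x)=\gamma(1/|x-t|)$. Given a family $\mathbf q=(q_t)_{t\in I}$ of continuous surjections $q_t\colon F\to F_t$ onto metrizable compacta, let
$$
K(\mathbf q)=\Big\{\big(x,(y_t)_{t\in I}\big)\in I\times\prod_{t\in I}F_t\;:\;y_t=q_t(\gamma_t(x))\text{ for all }t\neq x\Big\}.
$$
Let $\pi\colon K(\mathbf q)\to I$ and $h_t\colon K(\mathbf q)\to F_t$ be the projections. The map $h_t$ takes the fibre $\pi^{-1}(t)$ homeomorphically onto $F_t$, and it is constant on every other fibre. We write $\langle t,y\rangle$ for the point of $\pi^{-1}(t)$ at which $h_t$ equals $y$. When every $q_t$ is the identity of $F$, we denote $K(\mathbf q)$ by $\KKK$. This is an analogue of the split interval, with copies of $F$ in place of pairs of points.

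\begin{lem}\label{lem:resolution}
The space $K(\mathbf q)$ is a separable, first countable continuum, and
$$
\dim K(\mathbf q)\leq\max\{1,\,\textstyle\sup_t\dim F_t\}.
$$
\end{lem}

\begin{proof}
For each $t$, the condition ``$x=t$ or $y_t=q_t(\gamma_t(x))$'' defines a closed subset of the product, so $K(\mathbf q)$ is compact. It is connected, because $\pi$ is a closed map onto $I$ with connected fibres.

For $u\neq t$, the map $h_u$ is a continuous function of $\pi$ near the fibre $\pi^{-1}(t)$. Hence the sets $\pi^{-1}(U)\cap h_t^{-1}(V)$, where $U\ni t$ and $V\ni y$ are open, form a base at $\langle t,y\rangle$. This gives first countability. Such a set contains all fibres over $\{x\in U\setminus\{t\}:q_t(\gamma_t(x))\in V\}$, which is open and nonempty by the choice of $\gamma$. So one point from each rational fibre gives a countable dense set.

Finally, $K(\mathbf q)$ is the inverse limit of its projections to $I\times\prod_{t\in S}F_t$, for finite $S\subset I$. Such a projection is the union of a copy of $I\setminus S$ and copies of the spaces $F_t$, $t\in S$. The estimate follows from the countable sum theorem and the inverse limit theorem \cite[3.1.8 and 3.4.11]{E}.
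\end{proof}

\begin{lem}\label{lem:countable}
Let $K$ be compact and let $\pi\colon K\to I$ be continuous. Suppose that for every $t\in I$ there is a continuous map $e_t$ on $K$ which is one-to-one on $\pi^{-1}(t)$ and constant on every other fibre. Then every $f\in C(K)$ is constant on all but countably many fibres.
\end{lem}

\begin{proof}
The functions $\phi\circ\pi$ and $\phi\circ e_t$, with $\phi$ real and continuous, separate the points of $K$. By the Stone--Weierstrass theorem, $f$ is a uniform limit of polynomials in such functions. Each polynomial is constant on all but finitely many fibres.
\end{proof}

The lemma applies to $K(\mathbf q)$ with $e_t=h_t$. For $f\in C(\KKK)$, let $\supp f$ be the countable set of those $t$ for which $f$ is not constant on $\pi^{-1}(t)$.

\begin{lem}\label{lem:measures}
The set $M(\KKK)$ has cardinality $2^\omega$.
\end{lem}

\begin{proof}
Every $\mu\in M(\KKK)$ is the sum of its restrictions to countably many fibres and a measure $\mu'$ whose variation vanishes on every fibre. The fibres are metrizable, so there are $2^\omega$ possibilities for the first part.

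Let $f\in C(\KKK)$. Over $I\setminus\supp f$ we have $f=\bar f\circ\pi$, and $\bar f$ is continuous on $I\setminus\supp f$ because $\pi$ is closed. Therefore
$$
\mu'(f)=\int_{I\setminus\supp f}\bar f\,d\pi(\mu').
$$
So $\mu'$ is determined by its image $\pi(\mu')\in M(I)$, for which there are $2^\omega$ possibilities.
\end{proof}

The next lemma gives all the negative statements of Theorem \ref{thm:main}.

\begin{lem}\label{lem:lower}
For every Peano continuum $F$ there is a family $\mathbf q$, in which each $q_t$ either is the identity or identifies just two points, such that $K=K(\mathbf q)$ has the following properties.
\begin{enumerate}
\item $\dim K=\dim F$.
\item If $m\geq1$ and some closed set $P\subset F$ embeds into $\RRR^{m+1}$ but not into $\RRR^m$, then no continuous map takes $C_w(K)^m$ onto $C_p(K)^{m+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W=\KKK$ and $\Lambda=M(\KKK)$, which is allowed by Lemmas \ref{lem:resolution} and \ref{lem:measures}. Let $\Hh_t$ consist of the spaces
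$$
H(t,u,v)=\{f\in C(\KKK):f\langle t,u\rangle=f\langle t,v\rangle\},\qquad u,v\in F.
$$
The choice $u=v$ gives $C(\KKK)$, and \eqref{eq:supp} clearly holds. Lemma \ref{lem:kill} provides spaces $H_t=H(t,u_t,v_t)$ and their intersection $E$. Let $q_t\colon F\to F_t$ be the quotient map which identifies $u_t$ with $v_t$, and let $K=K(\mathbf q)$.

By the countable sum theorem, $\dim F_t\leq\dim F$. Also $F_t=F$ for rational $t$, and $\dim F\geq1$. So (1) follows from Lemma \ref{lem:resolution}.

The natural map $q\colon\KKK\to K$, $q\langle t,y\rangle=\langle t,q_t(y)\rangle$, is a continuous surjection which identifies exactly the pairs $\langle t,u_t\rangle$, $\langle t,v_t\rangle$. Hence $f\mapsto f\circ q$ is an isometry of $C(K)$ onto $E$. It identifies $C_w(K)$ with $E_\Lambda$ and $C_p(K)$ with $E_p$.

Let $m$ and $P$ be as in (2), and suppose that $\Phi\colon E_\Lambda^m\to E_p^{m+1}$ is a continuous surjection. Take $t$ with $H_t=C(\KKK)$ which satisfies \eqref{eq:local}. Extend an embedding of $P$ to a continuous map $\iota\colon F\to\RRR^{m+1}$, and let $g=\iota\circ h_t\in C(\KKK)^{m+1}$. The map $g$ is constant on every fibre except $\pi^{-1}(t)$, so $g\in E^{m+1}$. Choose $f\in E^m$ with $\Phi(f)=g$.

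The compact space $P$ does not embed into $\RRR^m$, so there are distinct $u,v\in P$ with $f\langle t,u\rangle=f\langle t,v\rangle$. This means that $f\in(E\cap H(t,u,v))^m$. By \eqref{eq:local}, we get $g\langle t,u\rangle=g\langle t,v\rangle$, that is, $\iota(u)=\iota(v)$. This is a contradiction.
\end{proof}

We turn to upper bounds for $\varrho$. The first one uses the following fact, shown in the proof of \cite[Proposition 5.4]{KM}: if $S$ is a nontrivial convergent sequence with its limit, then $C_p(S)$ maps continuously onto every separable Banach space with its norm topology.

\begin{lem}\label{lem:fibres}
Let $K$ be an infinite first countable compact space and let $\pi\colon K\to I$ be continuous. Suppose that for every $t\in I$ there is a continuous map $e_t\colon K\to\RRR^k$ which is one-to-one on $\pi^{-1}(t)$ and constant on every other fibre. Then $\varrho(K)\leq k$.
\end{lem}

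\begin{proof}
Let $Q=[-1,1]^k$, and assume, as we may, that every $e_t$ takes values in $Q$. Let $B$ be the separable Banach space $C(I\times Q)^{k+1}$, and let $r\colon\RRR^k\to Q$ be a retraction. The map
$$
B\times C_p(K)^k\to C_p(K)^{k+1},\qquad(\phi,f)\mapsto\phi\circ(\pi,r\circ f),
$$
is continuous. We check that it is onto. Let $g\in C(K)^{k+1}$. By Lemma \ref{lem:countable} there are distinct points $t_1,t_2,\dots$ such that $g$ is constant on all fibres other than $\pi^{-1}(t_j)$. The map $f=\sum_j2^{-j}e_{t_j}$ takes values in $Q$ and is one-to-one on every $\pi^{-1}(t_j)$. So $g$ is constant on the fibres of $(\pi,f)\colon K\to I\times Q$. By compactness and the Tietze theorem, $g=\phi\circ(\pi,f)$ for some $\phi\in B$.

The space $K$ contains a nontrivial convergent sequence $S$ with its limit. By \eqref{eq:split} and $C_p(S)\sim C_p(S)^2$, we have $C_p(K)\sim C_p(S)\times C_p(K)$. Hence $C_p(K)^k$ maps continuously onto $B\times C_p(K)^k$, and therefore onto $C_p(K)^{k+1}$.
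\end{proof}

The second bound adapts the zero-dimensional argument of \cite{O} and \cite[Proposition 5.3]{KM}. Maps with the lifting property used below are well known in dimension theory (see \cite{D}). We apply Marde\v{s}i\'c's factorization theorem \cite[Section 3.4]{E}: every continuous map from a compact space of dimension at most $n$ to a metrizable compactum factors through a metrizable compactum of dimension at most $n$.

\begin{lem}\label{lem:dimension}
If $\dim X\leq n<\infty$, then $\varrho(X)\leq2n+1$.
\end{lem}

\begin{proof}
Let $m=2n+2$ and $Q=[-\infty,\infty]^m$. Let $p_j\colon Z_j\to Q$, $j\in J$, list all continuous maps into $Q$ from closed subsets of the Hilbert cube of dimension at most $n$. Since $\dim\beta(\bigoplus_jZ_j)\leq n$, Marde\v{s}i\'c's theorem gives a metrizable compactum $Z$ with $\dim Z\leq n$ and a continuous map $p\colon Z\to Q$ through which every $p_j$ factors. By the same theorem, every continuous map $\beta X\to Q$ factors through some $p_j$, and hence through $p$.

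Let $Z_0=p^{-1}(\RRR^m)$. It follows that every $g\in C(X)^m$ equals $p\circ f$ for a continuous $f\colon X\to Z_0$. The space $Z_0$ is locally compact. Its one-point compactification is metrizable and has dimension at most $n$, so it embeds into the sphere $S^{2n+1}$. Removing the point at infinity, we may regard $Z_0$ as a closed subset of $\RRR^{2n+1}$. Extend $p|Z_0$ to a continuous map $P\colon\RRR^{2n+1}\to\RRR^m$. Then $f\mapsto P\circ f$ is a continuous map of $C_p(X)^{2n+1}$ onto $C_p(X)^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a Peano continuum $F$, let $K_F$ be the space given by Lemma \ref{lem:lower}. By Lemma \ref{lem:resolution}, it is a separable, first countable continuum. Recall that the sphere $S^m\subset\RRR^{m+1}$ does not embed into $\RRR^m$, by the Borsuk--Ulam theorem.\smallskip

(1) Take $K=K_{S^1}$ and $m=1$ in Lemma \ref{lem:lower}.\smallskip

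(2) For $k=1$ take $K=I$, and apply Lemma \ref{lem:fibres} with $\pi$ the identity. For $k=\infty$ take $K=K_F$ with $F$ the Hilbert cube, which contains every sphere.

For $2\leq k<\infty$ take $K=K_{S^{k-1}}$. Lemma \ref{lem:lower} with $m=k-1$ gives $\varrho(K)\geq k$. Each $F_t$ is a sphere $S^{k-1}$ with at most one pair of points identified, and we may assume that these points are the poles. The map $(w,s)\mapsto(w,s|w|)$, where $w\in\RRR^{k-1}$ and $s\in\RRR$, identifies the poles and no other points of $S^{k-1}$. So in all cases there is an embedding $\iota_t\colon F_t\to\RRR^k$. Lemma \ref{lem:fibres} with $e_t=\iota_t\circ h_t$ gives $\varrho(K)\leq k$.\smallskip

(3) The inequality is Lemma \ref{lem:dimension}. Let $F$ be the $n$-skeleton of the $(2n+2)$-dimensional simplex. This is an $n$-dimensional Peano continuum. It embeds into $\RRR^{2n+1}$, and by the van Kampen--Flores theorem \cite[Section 5.1]{Mat} it does not embed into $\RRR^{2n}$. By Lemma \ref{lem:lower}, $\dim K_F=n$ and $\varrho(K_F)\geq2n+1$.
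\end{proof}

For the pointwise topology, the example of \cite{Ku} cannot be strengthened in this way within its own class.

\begin{cor}\label{cor:lines}
If $K$ is an infinite separable compact line, then $C_p(K)$ maps continuously onto its square.
\end{cor}

\begin{proof}
By Ostaszewski's theorem \cite{Os}, we may assume that $K=(L\times\{0\})\cup(A\times\{1\})$ with the lexicographic order, where $L\subset I$ is closed and $A\subset L$. This space is first countable. Apply Lemma \ref{lem:fibres} with $k=1$ and $\pi$ the first coordinate. For $t\in A$ let $e_t$ be the characteristic function of the clopen set $\{p\in K:p\geq(t,1)\}$, and for $t\notin A$ let $e_t=0$.
\end{proof}

\begin{rmk}
We do not know whether Corollary \ref{cor:lines} holds for $C_w(K)$. Nor do we know whether $\mathsf{ZFC}$ gives a compact space $K$ of weight $\omega_1$ with $\varrho(K)>1$.
\end{rmk}

\section{An example with a countable network.}\label{sec:arcs}

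The plan is to start from a countable union of segments which is dense in $\CCC^I$, and to weaken its topology by means of Lemma \ref{lem:kill}. The coordinates of the product will play the role of the fibres. We will show that a complex coordinate cannot be recovered continuously from the other coordinates and a single real function.\smallskip

Let $D\subset\CCC^I$ be the countable set of polynomials whose coefficients have rational real and imaginary parts. By Lagrange interpolation, $D$ is dense in $\CCC^I$. Let $W\subset\CCC^I$ be the union of all segments joining two distinct points of $D$. Then $W$ is a countable union of arcs, so it has a countable network and cardinality $2^\omega$. For $t\in I$ define $\delta_t\colon W\to\CCC$ by $\delta_t(x)=x(t)$. We regard $\delta_t$ as an element of $C(W)^2$.

For $t\in I$ and $f\in C(W)$, let $\tau(t,f)$ be the weakest topology on $W$ in which $f$ and all the maps $\delta_u$, $u\neq t$, are continuous. It is contained in the topology of $W$.

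\begin{lem}\label{lem:three}
For all $t\in I$ and $f\in C(W)$, the map $\delta_t$ is not $\tau(t,f)$-continuous.
\end{lem}

\begin{proof}
For a nonempty convex open set $U\subset\CCC^{I\setminus\{t\}}$ and a nonempty open set $V\subset\CCC$, put $[U,V]=W\cap(U\times V)$. This set is nonempty. If $V$ is a disc, then the union of the segments with both ends in $D\cap(U\times V)$ is a connected dense subset of $[U,V]$, so $[U,V]$ is connected. Using chains of overlapping discs, we see that $[U,V]$ is connected whenever $V$ is connected.

Suppose that $\delta_t$ is $\tau(t,f)$-continuous. Fix open discs $V_1,V_2,V_3$ with pairwise disjoint closures, and let $U_0=\CCC^{I\setminus\{t\}}$. For $i=1,2,3$ in turn, do the following. Pick $x_i\in[U_{i-1},V_i]$. By our assumption, there are a convex open neighbourhood $U_i\subset U_{i-1}$ of $x_i|(I\setminus\{t\})$ and an open interval $J_i\ni f(x_i)$ such that
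\begin{equation}\label{eq:box}
\text{if $x\in[U_i,\CCC]$ and $f(x)\in J_i$, then $x(t)\in V_i$.}
\end{equation}
Since $f$ is continuous on $W$, we can shrink $U_i$ and find an open disc $V_i'\subset V_i$ around $x_i(t)$ with $f([U_i,V_i'])\subset J_i$.

Now pick $p_i\in[U_3,V_i']$ for $i=1,2,3$, so that $f(p_i)\in J_i$. Choose $i$ such that $f(p_i)$ lies in the closed interval between the other two values $f(p_j)$. The set $O=[U_3,\CCC\setminus\overline{V_i}]$ is connected and contains both points $p_j$, $j\neq i$. Hence $f(p_i)\in f(O)$. But $f(O)\cap J_i=\emptyset$ by \eqref{eq:box}, a contradiction.
\end{proof}

\begin{thm}\label{thm:arcs}
There is a space $X$, which is a union of countably many arcs, such that $C_p(X)$ does not map continuously onto $C_p(X)\times C_p(X)$.
\end{thm}

\begin{proof}
The space $W$ is hereditarily Lindel\"of. So for $f\in C(W)$, the preimage of each rational interval is a countable union of basic open sets. Hence we can fix a countable set $\supp f\subset I$ such that $f$ is continuous in the topology generated by the maps $\delta_u$, $u\in\supp f$.

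Let $H(t,f)$ be the space of all $\tau(t,f)$-continuous real functions on $W$, and let
$$
\Hh_t=\{H(t,f):f\in C(W)\}\cup\{C(W)\}.
$$
Condition \eqref{eq:supp} holds. Apply Lemma \ref{lem:kill} with $\Lambda$ the set of point evaluations, and let $H_t$ and $E$ be the resulting spaces. For $u\neq t$ we have $\delta_t\in H_u^2$. Therefore
\begin{equation}\label{eq:free}
\delta_t\in E^2\quad\text{whenever }H_t=C(W).
\end{equation}
In particular this holds for rational $t$. The points of $W$ are polynomials, so $E$ separates them.

Let $X$ be the set $W$ with the weakest topology in which all members of $E$ are continuous. Then $X$ is a Tychonoff space, and the identity $W\to X$ is continuous. So $X$ is a countable union of arcs.

We claim that $C(X)=E$. Each $H_t$ is the set of all continuous real functions for some topology $\tau_t$ on $W$. Since $E\subset H_t$, the topology of $X$ is contained in $\tau_t$, and so $C(X)\subset H_t$. This holds for every $t$, which proves the claim. Thus $C_p(X)=E_p=E_\Lambda$.

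Suppose that $\Phi\colon E_p\to E_p^2$ is a continuous surjection. Take $t$ with $H_t=C(W)$ which satisfies \eqref{eq:local}. By \eqref{eq:free}, there is $f\in E$ with $\Phi(f)=\delta_t$. Since $f\in E\cap H(t,f)$, condition \eqref{eq:local} gives $\delta_t\in H(t,f)^2$. This contradicts Lemma \ref{lem:three}.
\end{proof}

\begin{cor}
There is a one-dimensional $\sigma$-compact space $X$ such that $C_p(X)$ has a countable network and does not map continuously onto its square.
\end{cor}

\begin{proof}
The space of Theorem \ref{thm:arcs} is one-dimensional by the countable sum theorem. It has a countable network, and hence so does $C_p(X)$ (see \cite[Section I.1]{A2}).
\end{proof}

\section{Metrizable spaces.}

Neither of our examples can be made metrizable.

\begin{thm}\label{thm:metric}
If $X$ is metrizable, then $C_p(X)$ maps continuously onto its square.
\end{thm}

Fix a metric space $X$. Let $Y$ be the closed set of its non-isolated points, and let $N=C_{p,Y}(X)$.

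\begin{lem}\label{lem:isolated}
The space $N$ maps continuously onto $N^3$.
\end{lem}

\begin{proof}
Define a continuous map $P\colon\RRR\to\RRR^3$ as follows. Let $P=0$ on $(-\infty,0]$. For every integer $j$, let $P$ map $[2^j,2^{j+1}]$ onto the closed ball of radius $2^{j+2}$ centred at $0$, sending both ends to $0$. Then every $v\in\RRR^3$ has a preimage $\sigma(v)$ with $|\sigma(v)|\leq|v|$.

The map $f\mapsto P\circ f$ takes $N$ continuously into $N^3$. If $g\in N^3$, then $f=\sigma\circ g$ satisfies $|f|\leq|g|$. So $f$ vanishes and is continuous at the points of $Y$, and all other points are isolated. Hence $f\in N$ and $P\circ f=g$.
\end{proof}

\begin{lem}\label{lem:coding}
Let $D_0,D_1,\dots$ be pairwise disjoint closed discrete subsets of $X$, and let $r\colon\bigcup_nD_n\to\RRR$ be any function. Then there is $f\in C(X)$ such that $f=r$ on $D_0$, and $f\equiv r$ modulo $2^{-n}$ on $D_n$ for every $n\geq1$.
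\end{lem}

\begin{proof}
Let $f_0\in C(X)$ extend $r|D_0$. For $n\geq1$, the Tietze theorem gives a continuous $f_n\colon X\to[0,2^{-n}]$ which vanishes on $D_0\cup\dots\cup D_{n-1}$ and satisfies $f_0+\dots+f_n\equiv r$ modulo $2^{-n}$ on $D_n$. Put $f=\sum_nf_n$.
\end{proof}

In the next lemma the values of $f$ encode successive approximations of a map $Y\to\RRR^2$. They also encode when to stop refining each approximation, and the continuity of $f$ forces the refinement to stop near every point.

\begin{lem}\label{lem:decode}
If $Y\neq\emptyset$, then $C_p(X)$ maps continuously onto $C_p(Y)^2$.
\end{lem}

\begin{proof}
For every $k\in\omega$ fix a locally finite partition of unity $\{\psi_{k,j}:j\in J_k\}$ on $X$ whose supports have diameter at most $2^{-k}$. For $s=(j_0,\dots,j_k)\in J_0\times\dots\times J_k$ put
$$
\psi_s=\psi_{0,j_0}\cdots\psi_{k,j_k},\qquad U_s=\{x\in X:\psi_s(x)>0\}.
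$$
Call $s$ a \emph{node} of level $|s|=k$ if $U_s\cap Y\neq\emptyset$, and in that case fix $y_s\in U_s\cap Y$. We write $s'\prec s$ if $s'$ is a proper nonempty initial segment of $s$. The sets $U_s$ of level $k$ form a locally finite family and have diameter at most $2^{-k}$. On $Y$, each $\psi_s$ is the sum of the functions $\psi_{s''}$ over the nodes $s''\succ s$ of the next level. So for any numbers $w_s\in[0,1]$, if we put $\lambda_s=(1-w_s)\prod_{s'\prec s}w_{s'}$, then induction on $k$ gives
\begin{equation}\label{eq:unity}
\sum_{|s|\leq k}\lambda_s\psi_s+\sum_{|s|=k}\Big(\prod_{s'\preceq s}w_{s'}\Big)\psi_s=1\quad\text{on }Y.
\end{equation}

We choose points $a_s^n,b_s^n,c_s^n\in U_s$, for all nodes $s$ and all $n\in\omega$, so that all of them are distinct. This is done in $\omega$ steps, each of which deals with one level, one $n$ and one of the three letters. The points chosen at earlier steps form a closed discrete set. So $y_s$ has a neighbourhood in $U_s$ which contains at most one of them and meets only finitely many sets $U_{s'}$ of the current level. This neighbourhood is infinite. Hence the new points can be picked from these neighbourhoods by induction along a well-ordering of the level.\smallskip

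{\it The map.} Let $\theta\colon\RRR\to[0,1]$ be continuous and $1$-periodic, with $\theta=0$ near $0$ and $\theta(1/2)=1$. Let $P_0\colon\RRR\to\RRR^2$ be a continuous surjection. For $n\geq1$ let $P_n$ be a continuous $2^{-n}$-periodic map of $\RRR$ onto the closed disc of radius $2^{1-n}$ centred at $0$. For $f\in C(X)$ and $y\in Y$ put
\begin{align*}
w_s^n(f)&=\theta\big(2^n(f(a_s^n)-f(b_s^n))\big),\\
G_n(f)(y)&=\sum_s\big(1-w_s^n(f)\big)\Big(\prod_{s'\prec s}w_{s'}^n(f)\Big)\psi_s(y)\,P_n(f(c_s^n)).
\end{align*}

Fix $n$, $f$ and $y$. Since $f$ is continuous at $y$, there are $k$ and a neighbourhood $O$ of $y$ with two properties. First, $O$ meets only finitely many sets $U_s$ with $|s|\leq k$. Second, if $|s|=k$ and $U_s$ meets $O$, then $2^n(f(a_s^n)-f(b_s^n))$ lies in the interior of $\theta^{-1}(0)$. These finitely many conditions also hold for all $f'$ in a neighbourhood of $f$ in $C_p(X)$. For such $f'$ and for $y'\in O\cap Y$, every term of level greater than $k$ in $G_n(f')(y')$ vanishes.

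So the sum is locally finite, and $G_n$ is a continuous map of $C_p(X)$ into $C_p(Y)^2$. By \eqref{eq:unity}, $G_n(f)(y)$ is a convex combination of values of $P_n$. Hence $|G_n(f)(y)|\leq2^{1-n}$ for $n\geq1$, and $\Phi=\sum_nG_n$ is a continuous map of $C_p(X)$ into $C_p(Y)^2$.\smallskip

{\it Surjectivity.} Let $g\in C(Y)^2$. We define $g_n\in C(Y)^2$ by induction, starting from $g_0=g$. Given $g_n$, call a node $s$ \emph{$n$-active} if $\diam g_n(U_s\cap Y)>2^{-n}$. Let $S_n$ be the set of nodes $s$ such that every $s'\prec s$ is $n$-active.

Every $x\in X$ has a neighbourhood which misses $U_s$ for all $n$-active $s$ of sufficiently high level. For $x\in Y$ this follows from the continuity of $g_n$. For $x\notin Y$ it holds because $U_s$ is small and meets $Y$. Hence the family $\{U_s:s\in S_n\}$ is locally finite in $X$.

Let $R_n$ be the set of nodes in $S_n$ which are not $n$-active. Apply \eqref{eq:unity} with $w_s=1$ for $n$-active $s$ and $w_s=0$ otherwise. It shows that the functions $\psi_s$, $s\in R_n$, form a partition of unity on $Y$. So the map
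$$
g_n'=\sum_{s\in R_n}g_n(y_s)\,\psi_s|Y
$$
is continuous and satisfies $|g_n-g_n'|\leq2^{-n}$. Put $g_{n+1}=g_n-g_n'$. Then $|g_n|\leq2^{1-n}$ for $n\geq1$, and $g=\sum_ng_n'$.

The sets $D_n=\{a_s^n,b_s^n,c_s^n:s\in S_n\}$ are closed, discrete and pairwise disjoint. For $s\in S_n$ define $r$ as follows. Let $r(b_s^n)=0$. Let $r(a_s^n)=2^{-n-1}$ if $s$ is $n$-active, and $r(a_s^n)=0$ otherwise. Let $r(c_s^n)$ be any preimage of $g_n(y_s)$ under $P_n$. Take $f$ given by Lemma \ref{lem:coding}.

For $s\in S_n$ we have $P_n(f(c_s^n))=g_n(y_s)$. Moreover, $w_s^n(f)=0$ for $s\in R_n$, and $w_s^n(f)=1$ for $s\in S_n\setminus R_n$. Every node outside $S_n$ has a proper initial segment in $R_n$, so its term in $G_n(f)$ vanishes. Therefore $G_n(f)=g_n'$ for all $n$, and $\Phi(f)=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
If $Y=\emptyset$, then $C_p(X)=N$ and Lemma \ref{lem:isolated} suffices. Otherwise, \eqref{eq:split} and Lemmas \ref{lem:isolated} and \ref{lem:decode} give continuous surjections
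\begin{align*}
C_p(X)\sim C_p(Y)\times N&\longrightarrow C_p(Y)\times N^3\sim C_p(X)\times N^2\\
&\longrightarrow C_p(Y)^2\times N^2\sim C_p(X)^2.\qedhere
\end{align*}
\end{proof}

\end{document}
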